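# The exact range of the infimal convolution formula for Γ-divergences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dupuis and Mao proved that restricting the Donsker–Varadhan formula to an admissible class Γ of bounded continuous functions gives the infimal convolution of relative entropy with the metric generated by Γ. We extend this formula to unbounded test functions on arbitrary measurable spaces, under an optimal growth condition. For classes stable under truncation, we prove it for every $f$-divergence and, on Polish spaces, for every convex lower semicontinuous divergence that satisfies data processing. We also determine exactly which divergences satisfy the formula for all admissible classes, and which classes satisfy it for all data-processing divergences.

## 1. The formula and what was known

Let $S$ be a measurable space, $\mathcal P$ its probability measures, and $B$ its bounded measurable functions. If $S$ is Polish, $C_b$ denotes the bounded continuous functions and $\mathcal P$ carries the weak topology. Write $\eta(g)=\int g\,d\eta$. For a finite positive measure $\gamma$, put $\gamma(g)=-\infty$ whenever $\gamma(g^-)=\infty$, so that always $\gamma(g)=\lim_n\gamma(g\wedge n)$.

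Unless stated otherwise, the data are as follows.

- $\mu$ is a finite signed measure with $\mu(S)=1$.
- $\Gamma$ is a convex set of real-valued, $|\mu|$-integrable functions. It contains a bounded function $g_0$ and satisfies $\Gamma+\mathbb R=\Gamma$.
- $\Phi:\Gamma\to\mathbb R$ is a convex penalty with $\Phi(g+c)=\Phi(g)$ for constants $c$. We put $\ell(g)=\mu(g)-\Phi(g)$.
- $D:\mathcal P\to[0,\infty]$ is convex with $\inf D=0$. For $g\in B$, we put $\Lambda(g)=\sup_{\gamma\in\mathcal P}\{\gamma(g)-D(\gamma)\}$.

With $W(\gamma)=\sup_{g\in\Gamma}\{\ell(g)-\gamma(g)\}$, the *infimal convolution formula* is

$$
G:=\sup_{g\in\Gamma}\{\ell(g)-\Lambda(g)\}\;=\;\inf_{\gamma\in\mathcal P}\{D(\gamma)+W(\gamma)\}=:I. \tag{IC}
$$

The main case is $\Phi=0$. There the assumption $\Gamma+\mathbb R=\Gamma$ costs nothing, since adding constants to test functions changes neither side.

### $f$-divergences

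Let $f:[0,\infty)\to[0,\infty]$ be convex, lower semicontinuous and finite near $1$, with $f(1)=0$. Put $L=\lim_{x\to\infty}f(x)/x$, and call $f$ *superlinear* if $L=\infty$. For $\nu\in\mathcal P$ and the Lebesgue decomposition $\gamma=\rho\nu+\gamma^s$, set

$$D_f(\gamma\|\nu)=\nu(f(\rho))+L\gamma^s(S),\qquad \infty\cdot0=0 .$$

The conjugate $f^*(y)=\sup_{x\ge0}\{xy-f(x)\}$ is nondecreasing and finite on $(-\infty,L)$. Moreover $f^*(0)=0$ and $f(x)=\sup_{y<L}\{xy-f^*(y)\}$.

Let $J(u)=\nu(f^*(u))$ if $u\le L$ everywhere and $\nu(f^*(u)^+)<\infty$. Otherwise let $J(u)=\infty$. For $D=D_f(\cdot\|\nu)$ and bounded $g$, it is standard that

$$\Lambda(g)=\inf_{c\in\mathbb R}\{c+J(g-c)\}. \tag{1}$$

For unbounded $g$ we take (1) as the definition. Relative entropy corresponds to $f(x)=x\log x-x+1$, for which $\Lambda(g)=\log\nu(e^g)$.

If $D(\gamma)<\infty$, Young's inequality gives

$$\gamma(g)\le D(\gamma)+\Lambda(g)\le D(\gamma)+J(g). \tag{2}$$

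Thus $G\le I$ in every setting considered here.

### Previous results

Attributions are from memory, and claims of novelty are to the best of my knowledge.

Call $\Gamma\subset C_b$ *admissible* if it is convex, symmetric, closed in the topology induced by the finite signed measures, contains the constants, and separates probability measures.

- **Dupuis and Mao [1]** proved (IC) for relative entropy, Polish $S$, admissible $\Gamma$ and $\Phi=0$. They also allow $\mu(S)\ne1$, in which case both sides are trivially infinite.
- **Birrell, Dupuis, Katsoulakis, Pantazis and Rey-Bellet [2]** extended this, with attainment, to superlinear $f$ and closed convex $\Gamma\subset C_b$ containing $0$.
- **Without superlinearity**, versions are known on compact spaces [3, 4], including one for Rényi divergences [5]. Liu and Chaudhuri [6] treat bounded measurable classes using finitely additive intermediate measures. On noncompact spaces there are results for transport costs [7, 8] and kernel norms [9].
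- **For unbounded classes**, the closest results I know are the Pythagorean inequalities of Csiszár and Matúš [10] for relative entropy, and Orlicz-space duality [11], which in general involves singular functionals.

## 2. Results

Call $(\Gamma,\Phi)$ **truncation-stable** if $g\wedge c\in\Gamma$ and $\Phi(g\wedge c)\le\Phi(g)$ for all $g\in\Gamma$ and $c\in\mathbb R$.

With $\Phi=0$, examples include Lipschitz classes for any nonnegative cost, balls of first-order Sobolev seminorms, and the cones of increasing or concave functions.

Optimal transport gives another example. Take $S$ Polish, $\mu\in\mathcal P$, $\Gamma=C_b$, and a continuous cost $k\ge0$ with $k(x,x)=0$. Put
$$Qg(x)=\inf_y\{g(y)+k(x,y)\},\qquad \Phi(g)=\mu(g-Qg).$$
Since $Qg\le g$ and $Q(g\wedge c)=(Qg)\wedge c$, this pair is truncation-stable. By Kantorovich duality, $W$ is the transport cost.

**Theorem 1 (unbounded classes, no topology).** Let $S$ be any measurable space and $D=D_f(\cdot\|\nu)$. Assume one of the following:

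- **(E)** $f$ is superlinear, and $\Lambda(tg)<\infty$ for all $g\in\Gamma$ and $0<t<1$.
- **(T)** $(\Gamma,\Phi)$ is truncation-stable.

Then (IC) holds and the infimum is attained. If $G<\infty$, some minimizer has $\nu$-singular part at most $\mu^+$.

Case (E) contains the formulas of [1] and [2] described above. Case (T) needs no growth condition on $f$ and no integrability under $\nu$. It covers the Hellinger, Jensen–Shannon, total variation and reverse Kullback–Leibler divergences.

**Theorem 2 (optimal hypotheses on Γ).** Let $\Phi=0$.

**(a)** Let $f$ be finite, superlinear and zero only at $1$. Fix $\nu\in\mathcal P$ and a measurable $V:S\to[0,\infty)$. Then (IC) holds for all $\mu\in\mathcal P$ and all $\Gamma$ whose members each satisfy $\sup(g-V)<\infty$ if and only if
$$\Lambda(tV)<\infty\quad\text{for all }0<t<1.$$

**(b)** Let $\Gamma=\Gamma+\mathbb R$ be any nonempty subset of $B$, convex or not. Then (IC) holds for relative entropy and all $\mu,\nu\in\mathcal P$ if and only if the following holds: for every $h\in\operatorname{conv}\Gamma$ and $\lambda\in\mathcal P$, there are $g_n\in\Gamma$ with $g_n\to h$ and $e^{g_n}\to e^h$ in $L^1(\lambda)$.

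For example, for relative entropy and $\nu=N(0,1)$, growth $g(x)\le x^2/2+C_g$ is allowed, and the constant $1/2$ cannot be increased.

**Theorem 3 (which divergences work for all classes).** Let $S$ be Polish and $D$ lower semicontinuous.

**(a)** If all sets $\{D\le c\}$, $c<\infty$, are compact, then (IC) holds with attainment for every $\Gamma\subset C_b$.

**(b)** Otherwise, for every $\mu\in\mathcal P$, $\varepsilon>0$ and $M<D(\mu)$, there is an admissible $\Gamma$ such that, with $\Phi=0$,
$$G\le\varepsilon\qquad\text{and}\qquad I\ge M.$$

In the setting of (b) one always has $0\le G\le I\le D(\mu)$. So the gap can be made arbitrarily close to the largest possible.

**Corollary.** Let $S$ be Polish, $\nu\in\mathcal P$ and $\Phi=0$, and let $f$ vanish only at $1$. Then $D_f(\cdot\|\nu)$ satisfies (IC) for all admissible $\Gamma$ and all $\mu\in\mathcal P$ if and only if $f$ is superlinear or $S$ is compact. The Rényi divergence $\gamma\mapsto R_\alpha(\nu\|\gamma)$, $0<\alpha\le\infty$, does so if and only if $S$ is compact.

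Hence the superlinearity in [2] and the compactness in [5] can be removed only by assuming more about $\Gamma$. The last theorem identifies what is needed.

Call $\mathbf D:\mathcal P^2\to[0,\infty]$ a **monotone divergence** if it is jointly lower semicontinuous, convex in its first argument, zero on the diagonal, and satisfies $\mathbf D(\gamma K,\nu K)\le\mathbf D(\gamma,\nu)$ for all Markov kernels $K$ on $S$. All $f$-divergences have these properties (see [7] for lower semicontinuity). So does $(\gamma,\nu)\mapsto R_\alpha(\nu\|\gamma)$ for $0<\alpha\le\infty$ [12].

**Theorem 4 (which classes work for all monotone divergences).** Let $S$ be Polish and $\Gamma\subset C_b$.

**(a)** If $(\Gamma,\Phi)$ is truncation-stable, then (IC) holds with attainment for $D=\mathbf D(\cdot,\nu)$, for every monotone divergence $\mathbf D$ and every $\nu\in\mathcal P$.

**(b)** Let $\Phi=0$. Then (IC) holds for all monotone divergences, all $\nu\in\mathcal P$ and all signed $\mu$ of mass one if and only if
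$$
\inf_{\pi\in\mathcal P}\sup_{g\in\Gamma}(\eta-\pi)(g)=\sup_{g\in\Gamma}\{\eta(g)-\sup g\} \tag{3}
$$
for every finite signed measure $\eta$ of mass one.

**What is new.** The new results are Theorem 1(T), Theorem 1(E) for general $f$ and unbounded classes, Theorems 2, 3(b) and 4, and the necessity statements in the Corollary. Theorem 3(a) and the bounded case of 1(E) are standard minimax consequences. The relative entropy case of 1(E) with $\Phi=0$ can also be deduced from [10].

## 3. Two lemmas

The first is the classical minimax theorem of Kneser, Fan and Moreau.

**Lemma 5.** Let $X$ be a nonempty convex subset of a Hausdorff topological vector space, and let $Y$ be a nonempty convex set. Let $F:X\times Y\to\mathbb R$ be convex in $x$ and concave in $y$, with all sets $\{x:F(x,y)\le r\}$ compact. If $w\in\mathbb R$ and $\inf_xF(x,y)\le w$ for every $y$, then some $x$ satisfies $F(x,y)\le w$ for every $y$.

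*Proof.* By compactness it suffices, given $y_1,\dots,y_k$ and $\epsilon>0$, to find $x$ with $F(x,y_i)<w+\epsilon$ for all $i$. If there is none, the convex set
$$\{z\in\mathbb R^k:\text{ for some }x,\ z_i\ge F(x,y_i)\text{ for all }i\}$$
misses $(-\infty,w+\epsilon)^k$. Separation gives a probability vector $\lambda$ with $\sum_i\lambda_iF(x,y_i)\ge w+\epsilon$ for all $x$. By concavity, this contradicts the hypothesis at $y=\sum_i\lambda_iy_i$. ∎

The second lemma restores missing mass at no cost. Its domination bound is in the spirit of partial balayage and the Lewy–Stampacchia inequality.

**Lemma 6.** Let $(\Gamma,\Phi)$ be truncation-stable. Suppose a finite positive measure $\gamma_0$ and a number $w\in\mathbb R$ satisfy
$$\ell(g)-\gamma_0(g)\le w\qquad\text{for all }g\in\Gamma\text{ with }g\le0.$$
Then there is a measure $\sigma$ with $0\le\sigma\le(\mu-\gamma_0)^+$ such that $\gamma_0+\sigma\in\mathcal P$ and $W(\gamma_0+\sigma)\le w$.

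*Proof.* Put $\eta=\mu-\gamma_0$, and let $Y$ consist of the members of $\Gamma$ that are bounded above. Each $g\in Y$ is $\gamma_0$-integrable, by the hypothesis applied to $g-\sup g$.

Let $X=\{\theta\in L^\infty(\eta^+):0\le\theta\le1\}$, which is weak* compact, and set
$$F(\theta,g)=\eta(g)-\eta^+(\theta g)-\Phi(g).$$
This is affine and weak* continuous in $\theta$, and concave in $g$. Since $\eta^+(g^+)\ge\eta(g^+)$,
$$\min_\theta F(\theta,g)=\eta(g)-\eta^+(g^+)-\Phi(g)\le\eta(g\wedge0)-\Phi(g\wedge0)\le w.$$

Lemma 5 gives $\sigma=\theta\eta^+$ with $\ell(g)-(\gamma_0+\sigma)(g)\le w$ for all $g\in Y$. Adding arbitrary constants to $g$ shows that $\gamma_0+\sigma$ has mass one. For general $g\in\Gamma$, apply the inequality to $g\wedge n$, use $\Phi(g\wedge n)\le\Phi(g)$, and let $n\to\infty$. ∎

## 4. Proof of Theorem 1

Steps 1–3 use Rockafellar's perturbation method and a decomposition of Yosida–Hewitt type. We perturb only by bounded functions, even when $\Gamma$ is unbounded.

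Since $G\le I$, we may assume $G<\infty$. By (1),
$$G=\sup_{g\in\Gamma}\{\ell(g)-J(g)\}.$$
Also $G>-\infty$, because $J(g_0-c)\le0$ for large $c$.

**Step 1: a finitely additive multiplier.** For $h\in B$, put
$$p(h)=\inf_{g\in\Gamma}\{J(g+h)-\ell(g)\}.$$
The map $p$ is nondecreasing, $p(0)=-G$, and $p(h+c)=p(h)+c$. Hence $p$ is finite and 1-Lipschitz for the supremum norm. In particular, $J(g+h)$ is never $-\infty$. The map $p$ is convex because $J$, $-\ell$ and $\Gamma$ are convex.

By Hahn–Banach, there is a linear functional $\xi$ on $B$ with $\xi(h)\le p(h)-p(0)\le\sup h$. Thus $\xi$ is a finitely additive probability, and
$$\xi(h)\le G-\ell(g)+J(g+h)\qquad(g\in\Gamma,\ h\in B). \tag{4}$$

**Step 2: its absolutely continuous part.** The lattice infimum
$$(\xi\wedge n\nu)(A)=\inf_{E\subset A}\{n\nu(E)+\xi(A\setminus E)\}$$
is finitely additive and bounded by $n\nu$, so it is a measure with a $\nu$-density. These measures increase to a measure $\rho\nu\le\xi$. Put $\tau=\xi-\rho\nu\ge0$.

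Choose $E_n$ with $n\nu(E_n)+\xi(E_n^c)\le\nu(\rho)+1/n$. Then
$$\nu(E_n)\to0,\qquad \tau(E_n^c)\le\nu(\rho1_{E_n})+1/n\to0.$$

**Step 3: localization.** Fix $g\in\Gamma$ with $J(g)<\infty$. By Step 1, $f^*(g)\in L^1(\nu)$. Let $A_k=\{|g|\le k\}$, and let $u$ be a simple function with values in $(-\infty,L)$.

Apply (4) to $h_n=(u-g)1_{A_k\setminus E_n}$. The function $g+h_n$ equals $u$ on $A_k\setminus E_n$ and $g$ elsewhere. The $h_n$ are uniformly bounded and vanish on $E_n$, so $\tau(h_n)\to0$. Letting $n\to\infty$ gives
$$\int_{A_k}\big[\rho u-f^*(u)+f^*(g)-\rho g\big]\,d\nu\le G-\ell(g)+J(g).$$

Enumerate the rationals below $L$, and let $u(x)$ maximize $\rho(x)y-f^*(y)$ over the first $N$ of them. As $N\to\infty$, monotone convergence replaces $\rho u-f^*(u)$ by $f(\rho)$. The resulting integrand is nonnegative by Young's inequality. Letting $k\to\infty$ therefore gives
$$\int\big[f(\rho)+f^*(g)-\rho g\big]\,d\nu\le G-\ell(g)+J(g).$$

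Taking $g=g_0-c$ with $c$ large shows that $f(\rho)\in L^1(\nu)$. It follows that, for every $g\in\Gamma$ with $J(g)<\infty$, we have $\rho g\in L^1(\nu)$ and
$$\nu(f(\rho))+\ell(g)-\nu(\rho g)\le G. \tag{5}$$

**Step 4: the case $L=\infty$.** Now (5) applies to $g_0+c$ for every $c$, which forces $\nu(\rho)=1$. Put $\gamma=\rho\nu$. Inequality (5) is then unchanged by adding constants to $g$. So every $g\in\Gamma$ with $\Lambda(g)<\infty$ is $\gamma$-integrable and satisfies
$$D(\gamma)+\ell(g)-\gamma(g)\le G. \tag{6}$$

Let $g\in\Gamma$ be arbitrary.

- Under (E), the function $g_t=(1-t)g_0+tg$ has $\Lambda(g_t)\le\Lambda(tg)+\|g_0\|_\infty<\infty$. In particular, $g$ is $\gamma$-integrable. Apply (6) to $g_t$, use concavity of $\ell$, and let $t\uparrow1$.
- Under (T), apply (6) to $g\wedge n$, use $\Phi(g\wedge n)\le\Phi(g)$, and let $n\to\infty$.

In both cases (6) holds for $g$. Hence $D(\gamma)+W(\gamma)\le G$.

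**Step 5: the case $L<\infty$, under (T).** Put $m=1-\nu(\rho)\ge0$. If $g\in\Gamma$, $g\le0$ and $y<L$, then $J(g+y)<\infty$. Applying (5) to $g+y$ and letting $y\uparrow L$ gives
$$\ell(g)-\nu(\rho g)\le w:=G-\nu(f(\rho))-Lm.$$

Lemma 6 yields $\gamma=\rho\nu+\sigma\in\mathcal P$ with $0\le\sigma\le\mu^+$, $\sigma(S)=m$ and $W(\gamma)\le w$. Convexity gives $f(x+z)\le f(x)+Lz$ for $z\ge0$, so
$$D(\gamma)\le\nu(f(\rho))+Lm.$$
Again $D(\gamma)+W(\gamma)\le G$. Since $G\le I$, the theorem follows. ∎

## 5. Proof of Theorem 2

**(a)** Sufficiency follows from Theorem 1(E), since $tg\le tV+C$ for a constant $C$ depending on $g$.

Conversely, suppose $\Lambda(tV)=\infty$ for some $t\in(0,1)$. Then $V$ is not $\nu$-essentially bounded. Choose $r\ge0$ with $\nu(V\le r)>0$. For $N\ge r$, put
$$\nu_N=\nu(\,\cdot\mid V\le N),\qquad \psi_N=(V-N)^+\wedge1.$$
Let $\mu=\nu_r$ and $\Delta=\nu(\psi_r)>0$. For $s>0$ and $N>r$, define
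$$\Gamma=\big\{a\big((V-N)^+-s\psi_r\big)+b\psi_N+c:\ |a|\le1,\ b,c\in\mathbb R\big\}.$$
This class has the required growth. In computing $G$ and $W$ we may take $c=0$, and the functions then vanish $\mu$-almost surely.

*Lower bound on $I$.* If $W(\gamma)<\infty$, varying $b$ shows that $\gamma(V>N)=0$. Taking $a=1$ then gives $W(\gamma)\ge s\gamma(\psi_r)$. By (2),
$$I\ge-\nu\big(f^*(-s\psi_r)\big).$$
Since $f$ vanishes only at $1$, we have $\partial f^*(0)=\{1\}$, so $f^*(y)=y+o(y)$ at $0$. The lower bound is therefore $s\Delta+o(s)$, and it does not depend on $N$. Fix $s$ so that it exceeds $ts\Delta$.

*Upper bound on $G$.* If $a\ge t$, then $g\ge tV-C$ for some constant $C$, so $\Lambda(g)=\infty$. If $a<t$, apply (2) with $\gamma=\nu_N$. This gives
$$G\le D_f(\nu_N\|\nu)+ts\,\nu_N(\psi_r).$$
With $q_N=\nu(V\le N)\to1$,
$$D_f(\nu_N\|\nu)=q_Nf(1/q_N)+(1-q_N)f(0)\to0.$$
So the upper bound tends to $ts\Delta$, and $G<I$ for large $N$.

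**(b)** Passing from $\Gamma$ to $\operatorname{conv}\Gamma$ does not change $W$ or $I$. If the approximation property holds, it does not change $G$ either: take $\lambda=(\mu+\nu)/2$. Theorem 1 then gives (IC).

Conversely, assume (IC) for all $\mu,\nu\in\mathcal P$. Fix $h\in\operatorname{conv}\Gamma$ and $\lambda\in\mathcal P$, and take
$$\mu=\lambda,\qquad \nu=e^{-h}\lambda/\lambda(e^{-h}).$$
The objective $\Psi(g)=\mu(g)-\log\nu(e^g)$ satisfies
$$\Psi(g)-\Psi(h)=\lambda(g-h)-\log\lambda(e^{g-h}).$$
Moreover $\sup_\Gamma\Psi=I\ge\Psi(h)$, where the inequality is $G\le I$ for $\operatorname{conv}\Gamma$.

After adding constants, we obtain $g_n\in\Gamma$ such that $u_n=g_n-h$ satisfies $\lambda(e^{u_n})=1$ and $\liminf_n\lambda(u_n)\ge0$. Hence the nonnegative functions $e^{u_n}-1-u_n$ tend to $0$ in $L^1(\lambda)$. Thus $u_n\to0$ in probability, and Scheffé's lemma gives $e^{u_n}\to1$ in $L^1(\lambda)$. Subtracting gives $u_n\to0$ in $L^1(\lambda)$. Since $h$ is bounded, this is the required approximation. ∎

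## 6. Proof of Theorem 3 and the Corollary

For (a), we may assume $G<\infty$. Apply Lemma 5 to $F(\gamma,g)=D(\gamma)+\ell(g)-\gamma(g)$ on $\{D<\infty\}\times\Gamma$, with $w=G$.

Part (b) is related in spirit to Simons's converse minimax theorem [13], and Step 2 is a gliding-hump argument of Rosenthal type. We build a class on which $\mu$ is a limit of measures of small divergence. At the same time, positivity will force every probability measure with $W<\infty$ to be close to $\mu$.

Fix a complete compatible metric $d$, and write $\|\cdot\|$ for the total variation norm.

**Step 1: escaping mass.** Some set $\{D\le c\}$ is closed and not compact, hence not tight by Prokhorov's theorem. Choose $\gamma_*$ with $D(\gamma_*)<\varepsilon$. For small $t>0$,
$$(1-t)\gamma_*+t\{D\le c\}\subset\mathcal C:=\{D\le\varepsilon\}.$$
So $\mathcal C$ is not tight.

Consequently there are $r,\theta\in(0,1)$ such that, for every nonempty compact $K$, some $\gamma\in\mathcal C$ has $\gamma\{d(\cdot,K)>r\}>\theta$. Indeed, otherwise for each $\delta\in(0,1)$ we could choose compact sets $H_j$ with
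$$\sup_{\gamma\in\mathcal C}\gamma\{d(\cdot,H_j)>2^{-j}\}\le\delta2^{-j}.$$
The set $\bigcap_j\{d(\cdot,H_j)\le2^{-j}\}$ would be closed and totally bounded, hence compact. It would have mass at least $1-\delta$ under every $\gamma\in\mathcal C$, making $\mathcal C$ tight.

By inner regularity, choose inductively $\gamma_j\in\mathcal C$ and compact sets $K_j$ at mutual distance at least $r$, with $\gamma_j(K_j)>\theta$. Pick $z_j\in K_j$ and put
$$\phi_j=\big(1-3d(\cdot,K_j)/r\big)^+.$$
The supports of the $\phi_j$ are at mutual distance at least $r/3$. Hence $\sum_j\phi_j\le1$, and $\sum_jt_j\phi_j\in C_b$ for every bounded sequence $(t_j)$.

**Step 2: a subsequence.** By lower semicontinuity, choose $0<\kappa\le\theta/2$ such that
$$\gamma\in\mathcal P,\quad\|\gamma-\mu\|\le4\kappa\quad\Longrightarrow\quad D(\gamma)\ge M. \tag{7}$$
Put $\beta_j=\kappa4^{-j}$. After passing to a subsequence of the triples $(\gamma_j,\phi_j,z_j)$, we may assume
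$$\mu(\phi_j)\le\beta_j,\qquad\gamma_i(\phi_j)\le\beta_j\quad(i\ne j). \tag{8}$$

To see this, first arrange by diagonalization that $q_j=\lim_i\gamma_i(\phi_j)$ exists for every $j$. Since $\sum_j\phi_j\le1$, the numbers $q_j$, $\mu(\phi_j)$ and, for fixed $i$, $\gamma_i(\phi_j)$ all tend to $0$ as $j\to\infty$. Now choose $j_n>j_{n-1}$ so large that $q_{j_n}<\beta_n$, $\mu(\phi_{j_n})\le\beta_n$, and
$$\gamma_{j_k}(\phi_{j_n})\le\beta_n,\qquad\gamma_{j_n}(\phi_{j_k})\le\beta_k\qquad(k<n).$$
The last requirement can be met because $q_{j_k}<\beta_k$. Relabelling gives (8).

**Step 3: the class.** For $n\ge1$, define
$$v_n=\gamma_{3n}-\mu+\tfrac1n\big(\delta_{z_{3n-1}}-\delta_{z_{3n-2}}\big),$$
so that $v_n(S)=0$ and $\|v_n\|\le4$. Let
$$\Gamma=\{g\in C_b:\ |v_n(g)|\le1/n\text{ for all }n\}.$$
This class is convex, symmetric and closed, and it is invariant under adding constants.

For $g\in\Gamma$ we have $\gamma_{3n}(g)\to\mu(g)$ and $\Lambda(g)\ge\gamma_{3n}(g)-\varepsilon$. Therefore $G\le\varepsilon$.

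**Step 4: measures bounded on $\Gamma$.** We claim that every finite signed measure $\eta$ with $\sup_{g\in\Gamma}\eta(g)<\infty$ has the form
$$\eta=\sum_na_nv_n,\qquad a\in\ell^1. \tag{9}$$

Consider the matrix $A_{nk}=v_n(\phi_{3k})$. By (8), it is the sum of the diagonal matrix with entries $\gamma_{3n}(\phi_{3n})\in[\theta,1]$ and a matrix whose absolute row sums are at most $\sum_k\beta_{3k}\le\theta/2$. By a Neumann series, $t\mapsto At$ is invertible on $\ell^\infty$ and $a\mapsto aA$ is invertible on $\ell^1$.

For $t\in\ell^\infty$, put $Tt=\sum_kt_k\phi_{3k}\in C_b$. Then $v_n(Tt)=(At)_n$. Consequently
$$C_b=N+T(\ell^\infty),\qquad N:=\{g\in C_b:v_n(g)=0\text{ for all }n\}.$$

The sequence $(\eta(\phi_{3k}))_k$ is summable, so it equals $aA$ for some $a\in\ell^1$. The measure $\eta'=\eta-\sum_na_nv_n$ annihilates every $\phi_{3k}$, and hence annihilates $T(\ell^\infty)$ by dominated convergence. It also annihilates $N$, because $\eta$ is bounded above on the linear space $N\subset\Gamma$. Thus $\eta'=0$, which proves (9).

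If $\eta$ vanishes on $\Gamma$, test (9) against $TA^{-1}(e_n/n)\in\Gamma$, where $e_n$ is the $n$th unit vector. This gives $a_n=0$ for all $n$. So $\Gamma$ separates measures and is admissible.

**Step 5: positivity.** Let $\gamma\in\mathcal P$ with $W(\gamma)<\infty$. By Step 4, $\gamma=\mu+\sum_na_nv_n$ for some $a\in\ell^1$. Testing against $\phi_j$ and using (8), we obtain
$$0\le\gamma(\phi_j)\le\beta_j(1+\|a\|_1)\pm a_n/n,$$
with the plus sign for $j=3n-1$ and the minus sign for $j=3n-2$. Therefore
$$|a_n|\le\kappa\,n4^{-n}(1+\|a\|_1).$$

Since $\sum_nn4^{-n}<1/2$ and $\kappa\le1$, summing gives $\|a\|_1\le\kappa$. Hence $\|\gamma-\mu\|\le4\kappa$, and (7) gives $D(\gamma)\ge M$. As $W\ge0$, we conclude that $I\ge M$. ∎

**Proof of the Corollary.** Sufficiency follows from Theorems 1(E) and 3(a).

Suppose $S$ is not compact. For fixed $t\in(0,1)$, the family $\gamma_x=(1-t)\nu+t\delta_x$, $x\in S$, is not tight. On the other hand,
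$$D_f(\gamma_x\|\nu)\le f(1-t)+Lt,\qquad R_\alpha(\nu\|\gamma_x)\le-\log(1-t).$$
The first bound is finite when $L<\infty$ and $t$ is small. Both divergences are positive at every $\mu\ne\nu$. Theorem 3(b) therefore gives a counterexample at every such $\mu$. ∎

## 7. Proof of Theorem 4

Let $D=\mathbf D(\cdot,\nu)$ for a monotone divergence $\mathbf D$. In proving (IC) we may assume $G<\infty$.

**Step 1: a minimizer on the compactification.** Let $\widehat{\mathcal P}$ be the weak* compact set of Radon probability measures on the Stone–Čech compactification $\beta S$. Identify $C_b$ with $C(\beta S)$. Then $\mathcal P$ is a topological subspace of $\widehat{\mathcal P}$. Since $S$ is Polish, it is a $G_\delta$ subset of $\beta S$.

Let $\mathcal E$ be the closure in $\widehat{\mathcal P}\times[0,\infty)$ of the convex set $\{(\gamma,s):\gamma\in\mathcal P,\ D(\gamma)\le s\}$. On $\mathcal E\times\Gamma$, consider
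$$F((\xi,s),g)=s+\ell(g)-\xi(g).$$
For each $g$, its sublevel sets are compact, and by continuity its infimum over $\mathcal E$ is $\ell(g)-\Lambda(g)\le G$. Lemma 5 gives $(\xi,s)\in\mathcal E$ with $\ell(g)-\xi(g)\le G-s$ for all $g\in\Gamma$.

Put $\gamma_0=\xi|_S$ and $m=\xi(\beta S\setminus S)$. Then
$$\ell(g)-\gamma_0(g)-m\sup g\le G-s\qquad(g\in\Gamma). \tag{10}$$

**Step 2: mass at infinity can be placed anywhere.** We claim that
$$D(\gamma_0+m\pi)\le s\qquad\text{for every }\pi\in\mathcal P. \tag{11}$$

Choose continuous $\chi_n:\beta S\to[0,1]$ with $\chi_n\to1_S$ in $L^1(\xi+\nu)$. Define Markov kernels on $S$ by
$$K_n(x,\cdot)=\chi_n(x)\delta_x+(1-\chi_n(x))\pi.$$
They map $C_b$ into itself, so they act continuously on $\widehat{\mathcal P}$ by
$$(\zeta K_n)(h)=\zeta(\chi_nh)+\zeta(1-\chi_n)\,\pi(h).$$

Let $\mathcal H$ be the closure of the epigraph of $\mathbf D$ in $\widehat{\mathcal P}^2\times[0,\infty)$. If $D(\gamma)\le s'$, data processing gives $(\gamma K_n,\nu K_n,s')\in\mathcal H$. By continuity, $(\xi K_n,\nu K_n,s)\in\mathcal H$.

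As $n\to\infty$, we have $\xi K_n\to\gamma_0+m\pi$ and $\nu K_n\to\nu$. Hence $(\gamma_0+m\pi,\nu,s)\in\mathcal H$. Both measures lie in $\mathcal P$, and the epigraph is closed in $\mathcal P^2\times[0,\infty)$ by lower semicontinuity. This proves (11).

**Step 3: proof of (a).** By (10), $\ell(g)-\gamma_0(g)\le G-s$ for all $g\in\Gamma$ with $g\le0$. Lemma 6 gives a positive measure $\sigma$ of mass $m$ with $W(\gamma_0+\sigma)\le G-s$. By (11), $D(\gamma_0+\sigma)\le s$. Thus (IC) holds and $\gamma_0+\sigma$ is a minimizer.

**Step 4: proof of (b).** Condition (3) is exactly (IC) for the monotone divergence $\mathbf D\equiv0$, so it is necessary.

Conversely, assume (3). If $m=0$, then (10) and (11) give $D(\gamma_0)+W(\gamma_0)\le G$. If $m>0$, the signed measure $\eta=(\mu-\gamma_0)/m$ has mass one. By (3) and (10),
$$
\inf_{\pi\in\mathcal P}W(\gamma_0+m\pi)
=m\inf_{\pi\in\mathcal P}\sup_{g\in\Gamma}(\eta-\pi)(g)
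=m\sup_{g\in\Gamma}\{\eta(g)-\sup g\}\le G-s.
$$
Together with (11), this gives $I\le G$. ∎

**Remark.** The necessity of (3) does not depend on allowing the zero divergence. If $0\le D\le C$, each side of (IC) for the class $b\Gamma$ is within $C$ of $b$ times the corresponding side of (3), with $\eta=\mu$. Dividing by $b$ and letting $b\to\infty$ recovers (3). So if (IC) holds for one bounded divergence, such as total variation, for all signed $\mu$ of mass one and all dilates of $\Gamma$, then it holds for every monotone divergence.
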